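\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\bigskip}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\HH}{\mathcal H}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Integrable spin Calogero-Moser systems\\ and the residue of the Lax operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Xu on the Poisson bracket
relation, the commuting integrals and the Lax equation of the reduced spin
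Calogero-Moser systems of a simple Lie algebra. The spin variable is the
residue of the Lax operator, so the equations of the gauge slice are
conditions on coefficients of that operator. The reduction then amounts to a
linear substitution in one unreduced bracket formula. It yields the
$r$-matrix of Li and Xu in closed form.
\end{abstract}

\section{Introduction}

Calogero-Moser particles with internal degrees of freedom go back to Gibbons
and Hermsen \cite{GH}. For Lie algebras of type $A$, Billey, Avan and Babelon
\cite{BAB1} \cite{BAB2} computed the Poisson brackets of their Lax operator.
They found an $r$-matrix depending on the positions, together with an extra
term which has to be removed by reduction. These $r$-matrices were recognized
in \cite{ABB} as solutions of Felder's classical dynamical Yang-Baxter equation
(CDYBE) \cite{F}, whose solutions for simple Lie algebras were classified by
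Etingof and Varchenko \cite{EV}.

In \cite{LX}, Li and Xu attached a spin system to every dynamical $r$-matrix
with spectral parameter and reduced it by the Cartan subgroup. Their main
result \cite[Theorem 5.4]{LX} says that the reduced Lax operator obeys an
$r$-matrix bracket relation, that its invariants Poisson commute, and that the
reduced flow has Lax form. The proof derives a modified dynamical Yang-Baxter
equation on the loop algebra from triple singular integrals. It then builds an
infinite-dimensional Lie algebroid and a Poisson map into its dual, and ends
with a gauge transformation. Exact solvability and Liouville integrability,
which are separate questions, were taken up in \cite{L} and \cite{LN}.

The shortest route to the theorem that we can assemble from the literature has
two stages. For the first, Feh\'er and Pusztai \cite{FP1} \cite{FP2} showed
that the unreduced bracket relation can be checked directly from the CDYBE,
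with no Lie algebroids. They treat $r$-matrices without spectral parameter and
point out that the method also works with one. For the second, one carries
this relation to the reduced space. This is done either by the gauge
transformation law for $r$-matrices \cite{BV} \cite{BAB1} \cite{LX}, or by
Dirac brackets, as in the general theorem of Braden, Dolgushev, Olshanetsky and
Zotov \cite[Theorem 1]{BDOZ}. In both methods the gauge conditions are new
functions, whose brackets with the Lax operator and with each other enter as
additional data.

We keep the idea of Feh\'er and Pusztai, and our simplification lies in the
second stage. Since $\Res_{z=0}L(z)$ is the spin variable, the functions which
fix the gauge are coefficients of $L$ itself. Consequently the reduced bracket
{\em is} the unreduced one, evaluated after an explicit finite rank
substitution $X\mapsto\widehat X$ in its arguments. There is no second family
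of brackets to compute, no matrix of constraints to invert, and no
transformation law to establish. The gauge map appears below only because the
$r$-matrix in the statement of the theorem is defined by means of it. The
general device of correcting a differential by differentials of constraints is
Dirac's \cite{D}, and it is familiar from Drinfeld-Sokolov reduction \cite{DS}.
We have not found the present use of it, or the resulting formula
(\ref{eq:R0}), in earlier work on these systems.

The paper is arranged as follows. Section 2 recalls dynamical $r$-matrices and
the operators they define. Section 3 proves the one bracket formula that we
need. Section 4 makes the substitution and proves the theorem for all simple
Lie algebras, all dynamical $r$-matrices with spectral parameter and all smooth
functions, with the same operator $R_0$ as in \cite{LX}. We take definitions
from \cite{LX} but use none of its results, nor the classification in
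\cite{EV}. One term of the bracket relation is misprinted in the arXiv version
of \cite{LX}, to which our numbering refers. Remark \ref{rmk:misprint} shows
that it has to be corrected.

\section{Dynamical $r$-matrices}

Let $\fg$ be a complex simple Lie algebra of rank $N$ with Killing form
$(\cdot,\cdot)$ and Casimir element $\Omega\in\fg\ot\fg$. Let $\fh$ be a Cartan
subalgebra with orthonormal basis $h_1,\dots,h_N$. We use the form to identify
$\fg^*$ with $\fg$ and $\fh^*$ with $\fh$, and we write $q=\sum q_ih_i$ and
$\partial_i=\partial/\partial q_i$.

A {\em classical dynamical $r$-matrix with spectral parameter} is a meromorphic
map $r:\fh\times\mathbb C\to\fg\ot\fg$ with the following properties. The
argument $q$ is suppressed, $z_{ij}=z_i-z_j$, and $U\subset\fh$ is the
complement of the poles in $q$.
\begin{enumerate}
\item Zero weight: $[h\ot1+1\ot h,\,r(z)]=0$ for $h\in\fh$.
\item Unitarity: $r^{21}(-z)=-r^{12}(z)$.
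\item Residue: $r(z)-\Omega/z$ is holomorphic on $U\times\{|z|<c\}$ for some
$c>0$.
\item The CDYBE:
\begin{multline}\label{eq:cdybe}
\sum_i\Big(h_i^{(1)}\partial_ir^{23}(z_{23})+h_i^{(2)}\partial_ir^{31}(z_{31})
+h_i^{(3)}\partial_ir^{12}(z_{12})\Big)\\
+[r^{13}(z_{13}),r^{23}(z_{23})]
+[r^{12}(z_{12}),\,r^{13}(z_{13})+r^{23}(z_{23})]=0.
\end{multline}
\end{enumerate}

Let $L\fg$ be the Lie algebra of germs at $z=0$ of meromorphic $\fg$-valued
functions. It contains $\fg$ as the constants, and it carries the
non-degenerate invariant form
$$\la X,Y\ra=\Res_{z=0}\,(X(z),Y(z)).$$
This form identifies $L\fg$ with its restricted dual, and a star on a linear
map will denote the transpose. As in \cite{LX}, a function $f$ on $L\fg$ is
{\em smooth} if its derivative at each $X$ is represented by an element
$df(X)\in L\fg$, the chain rule being understood. We write $f\in I(L\fg)$ if in
addition $[X,df(X)]=0$ for all $X$.

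All contours below are small positively oriented circles about $0$. For
$X\in L\fg$, put
$$(R_+X)(w)=\oint_{|z|>|w|}\big(r(z-w),\,X(z)\ot1\big)\frac{dz}{2\pi i},
\qquad R=R_+-\half .$$
The function $R_+X$ is holomorphic at $w=0$, so $R_+$ and $R$ are operators on
$L\fg$ depending on $q$. The integrand has at most a simple pole at $z=w$, with
residue $X(w)$. Hence $(RX)(w)$ is the principal value of the same integral
over $|z|=|w|$, which is how $R$ is defined in \cite{LX}. We have
\begin{equation}\label{eq:double}
\la R_+X,Y\ra=\oint\!\!\oint_{|z|>|w|}\big(r(z-w),\,X(z)\ot Y(w)\big)
\frac{dz\,dw}{(2\pi i)^2}.
\end{equation}
By unitarity, the same integral over $|z|<|w|$ equals $-\la R_+Y,X\ra$. The two
integrals differ by the contribution $\la X,Y\ra$ of the pole $z=w$. Thus
$R_++R_+^*=1$, that is, $R^*=-R$.

\section{Spin Calogero-Moser systems}

The phase space is $T^*U\times\fg^*=\{(q,p,\xi)\in U\times\fh\times\fg\}$, with
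the product Poisson structure
$$\{p_i,q_j\}=\delta_{ij},\qquad \{(\xi,u),(\xi,v)\}=(\xi,[u,v]),
\qquad u,v\in\fg .$$
These are the signs required by \cite[Section 4]{LX} and written out in
\cite[Section 2.3]{L}. A Hamiltonian $\HH$ generates the flow
$\dot F=\{F,\HH\}$.

The Lax operator and the Hamiltonian of the {\em spin Calogero-Moser system} of
$r$ are
$$L(z)=p+\big(r(q,z),\,1\ot\xi\big),\qquad \HH=Q\circ L,\qquad
Q(X)=\half\la X,X/z\ra .$$
Since $dQ(X)=X/z$, we have $Q\in I(L\fg)$.

Let $H$ be the Cartan subgroup of the adjoint group. It acts on the phase space
by $\xi\mapsto\Ad_h\xi$, and the momentum map $J$ is the $\fh$-component of
$\xi$. By the zero weight condition, $L$ is $H$-equivariant and $R$ commutes
with $\Ad_h$.

For $X\in L\fg$, let $L_X$ be the function $\la L,X\ra$ on the phase space. The
residue condition gives $\Res_{z=0}L=\xi$, or equivalently
\begin{equation}\label{eq:res}
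L_u=(\xi,u)\qquad\mbox{for all constants }u\in\fg .
\end{equation}

The following formula is due to Li and Xu, and the idea of reading it off
directly from the CDYBE comes from \cite{FP1} \cite{FP2}.

\begin{pro}\label{pro:P}
Let $x\in J^{-1}(0)$, and put $A=\ad_{L(x)}$ and $P=AR-RA$. Then
$$\{L_X,L_Y\}(x)=\la PX,Y\ra,\qquad X,Y\in L\fg .$$
\end{pro}
\pf Set $(z_1,z_2,z_3)=(z,w,0)$ in Equation (\ref{eq:cdybe}) and pair the third
factor with $\xi$. By unitarity, the first two terms of the sum become
$$\sum_i\big(h_i\ot\partial_iL(w)-\partial_iL(z)\ot h_i\big),$$
which is the $T^*U$ part of $\{L(z)\stackrel{\ot}{,}L(w)\}$. The third term
vanishes because $J(x)=0$. The commutator $[r^{13},r^{23}]$ becomes the
Lie-Poisson part of $\{L(z)\stackrel{\ot}{,}L(w)\}$. In the last commutator,
$r^{13}$ and $r^{23}$ become $(L(z)-p)\ot1$ and $1\ot(L(w)-p)$, and $p$ drops
out by the zero weight condition. Therefore, at $x$,
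$$\{L(z)\stackrel{\ot}{,}L(w)\}=-[r(z-w),\ L(z)\ot1+1\ot L(w)].$$
Pair this with $X(z)\ot Y(w)$ and integrate over $|z|>|w|$. By invariance of
the Killing form and Equation (\ref{eq:double}),
$$\{L_X,L_Y\}(x)=-\la R_+AX,Y\ra-\la R_+X,AY\ra .$$
Since $A^*=-A$ and $AR_+-R_+A=P$, this is the assertion. \eop

\section{Integrable spin Calogero-Moser systems}

We first recall the objects which occur in the theorem. Let
$\alpha_1,\dots,\alpha_N$ be the simple roots and $t_1,\dots,t_N$ the dual
basis of $\fh$. Choose root vectors with $(e_\alpha,e_{-\alpha})=1$, and put
$\xi_\alpha=(\xi,e_{-\alpha})$. From now on we work on the open set where all
$\xi_{\alpha_j}\neq0$. The simple roots identify $H$ with $(\mathbb C^*)^N$, so
$$g(\xi)=\exp\sum_j(\log\xi_{\alpha_j})\,t_j$$
is a single-valued equivariant map to $H$. It gives $J^{-1}(0)\cong H\times S$,
where
$$S=\{(q,p,s)\ :\ s\in\fh^\perp,\ s_{\alpha_1}=\dots=s_{\alpha_N}=1\}.$$
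Thus $S$ is the reduced space $J^{-1}(0)/H$, denoted by
$T^*\fh^*\times\fg^*_{red}$ in \cite{LX}.

The reduced bracket $\{\cdot,\cdot\}_0$ is obtained by extending functions on
$S$ to $H$-invariant functions and restricting their bracket to $S$ \cite{MR}.
Invariance is needed only to first order at the given point: if $x\in S$, and
$dF(x)$ and $dG(x)$ vanish on the tangent space of the orbit $H\cdot x$, then
\begin{equation}\label{eq:red}
\{F|_S,G|_S\}_0(x)=\{F,G\}(x).
\end{equation}
Indeed, $dF(x)$ agrees on $T_xJ^{-1}(0)=T_xS\oplus T_x(H\cdot x)$ with the
differential of an invariant extension of $F|_S$. The two therefore differ by
$d(\xi,h)$ for some $h\in\fh$, and likewise for $G$. Such terms contribute
nothing, because the Hamiltonian vector field of $(\xi,h)$ is tangent to the
orbit.

Let $\pi^\#$ be the Poisson tensor, with $dG(\pi^\#dF)=\{F,G\}$, and let
$\theta=g^{-1}dg=\sum_jt_j\,d\log\xi_{\alpha_j}$. The gauge transforms of $L$
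and $R$ are defined by\footnote{The factor $\Ad_g^{-1}$ in the middle term of
$\widetilde R$ is omitted in \cite[Proposition 3.9]{LX} but present in the
tensor version \cite[Remark 3.11]{LX}. It does not affect $R_0$, since $g=1$ on
$S$.}
$$\widetilde L=\Ad_g^{-1}L,\qquad
\widetilde R=\Ad_g^{-1}R\Ad_g+(\Ad_g^{-1}dL)\,\pi^\#\theta^*
+\half\ad_{\widetilde L}\,\theta\,\pi^\#\theta^* .$$
Each of $\widetilde L$, $\Ad_g^{-1}R\Ad_g=R$, $\Ad_g^{-1}dL$, $\pi^\#$ and
$\theta$ is $H$-invariant. Hence $\widetilde L$, $\widetilde R$ and $\HH$
descend to the reduced space, where they become
$$L_0=L|_S,\qquad R_0=\widetilde R|_S,\qquad \HH_0=Q\circ L_0 .$$
The Hamiltonian system $(S,\HH_0)$ is the {\em integrable spin Calogero-Moser
system} of $r$.

The whole reduction is governed by one constant operator of rank $N$ on $L\fg$:
$$KX=\sum_j\la t_j,X\ra\,e_{-\alpha_j},\qquad
K^*X=\sum_j\la e_{-\alpha_j},X\ra\,t_j .$$

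\begin{lem}\label{lem:sub}
Fix $x\in S$ and $X\in L\fg$, and put $\widehat X=X-KAX$, where $A=\ad_{L(x)}$.
Then $L_{\widehat X}-L_X$ is constant on $S$, and $dL_{\widehat X}(x)$ vanishes
on the tangent space of the orbit $H\cdot x$.
\end{lem}
\pf By Equation (\ref{eq:res}),
$$L_{\widehat X}=L_X-\sum_j\la t_j,AX\ra\,\xi_{\alpha_j},$$
and $\xi_{\alpha_j}=1$ on $S$. Now differentiate at $x$ along the action of
$t_k$. The derivative of $L_X$ is $\la[t_k,L(x)],X\ra=\la t_k,AX\ra$, while
that of $\xi_{\alpha_j}$ is $\alpha_j(t_k)=\delta_{jk}$. So the derivative of
$L_{\widehat X}$ is zero. \eop

This brings us to the theorem of Li and Xu.

\begin{thm}\label{thm:main}
For every classical dynamical $r$-matrix with spectral parameter, the following
hold on $S$.
\begin{enumerate}
\item If $f_1,f_2$ are smooth functions on $L\fg$, and $X=df_1(L_0)$,
$Y=df_2(L_0)$, then
\begin{equation}\label{eq:main}
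\{f_1\circ L_0,\ f_2\circ L_0\}_0
=-\big\la L_0,\ [X,R_0^*Y]+[R_0^*X,Y]\big\ra .
\end{equation}
\item The functions $f\circ L_0$, $f\in I(L\fg)$, Poisson commute with each
other and are conserved by the flow of $\HH_0$.
\item Along the flow of $\HH_0$,
$$\frac{dL_0}{dt}=-[R_0^*(M_0),L_0],\qquad M_0(z)=L_0(z)/z .$$
\end{enumerate}
\end{thm}
\pf Fix $x\in S$ and evaluate $X$, $Y$, $A$, $R$ and $P$ there. By the chain
rule and Lemma \ref{lem:sub}, the functions $f_1\circ L_0$ and $f_2\circ L_0$
have the same differentials at $x$ as $L_{\widehat X}|_S$ and
$L_{\widehat Y}|_S$, and Equation (\ref{eq:red}) applies to the latter pair. So
Proposition \ref{pro:P} gives
\begin{equation}\label{eq:sub}
\{f_1\circ L_0,\ f_2\circ L_0\}_0(x)=\la P\widehat X,\widehat Y\ra
=\big\la(1+AK^*)P(1-KA)X,\ Y\big\ra .
\end{equation}

It remains to recognize $R_0$ in this formula. At $x$, Equation (\ref{eq:res})
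says that $\theta=K^*dL$, and Proposition \ref{pro:P} says that
$dL\,\pi^\#(dL)^*=P$. The definition of $R_0$ therefore reads
\begin{equation}\label{eq:R0}
R_0=R+PK+\half AK^*PK .
\end{equation}
As $A$, $R$ and $P$ are skew, $R_0^*=-R-K^*P+\half K^*PKA$. Hence
$$(1+AK^*)P(1-KA)=AR-RA-PKA+AK^*P-AK^*PKA=-R_0A-AR_0^*,$$
and Equation (\ref{eq:sub}) becomes
\begin{equation}\label{eq:final}
\{f_1\circ L_0,\ f_2\circ L_0\}_0(x)=-\la AX,R_0^*Y\ra+\la R_0^*X,AY\ra .
\end{equation}
By invariance of the form, this is (1).

If $f_1,f_2\in I(L\fg)$, then $AX=AY=0$ and the bracket (\ref{eq:final})
vanishes. Since $Q\in I(L\fg)$, this proves (2).

Finally, take $f_1=\la\,\cdot\,,X\ra$ with $X$ arbitrary, and $f_2=Q$. Then
$Y=M_0$ and $AY=0$, so Equation (\ref{eq:final}) gives
$\la dL_0/dt,X\ra=\la AR_0^*M_0,X\ra$. This is (3). \eop

\begin{rmk}\label{rmk:misprint}
{\em In the notation of \cite{LX}, where $\ad^*_Z$ corresponds to $-\ad_Z$, the
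right hand side of Equation (\ref{eq:main}) is
$$-\big\la L_0,\ \ad^*_{R_0^*Y}X+\ad^*_{-R_0^*X}Y\big\ra .$$
The formula printed in \cite[Theorem 5.4(1)]{LX} has $R_0X$ in place of
$-R_0^*X$. This would make no difference if $R_0$ were skew, but it is not, and
the printed formula fails.

To see this, take the linear functions with gradients $X=t_1$ and
$Y=e_{-\alpha_1}$. Both are constant on $S$ by Equation (\ref{eq:res}), so
their bracket is zero. We have $Kt_1=KAt_1=0$ and
$K^*Pt_1=\sum_j(s,[t_1,e_{-\alpha_j}])\,t_j=-t_1$, whence
$(R_0+R_0^*)t_1=t_1$. The printed expression differs from ours by
$\la L_0,[(R_0+R_0^*)X,Y]\ra=-1$, so it is not zero.

The tensor formulas in \cite[Remarks 3.11 and 5.5]{LX} have the skew-symmetric
shape of Equation (\ref{eq:main}), which is evidently what was intended. Parts
(2) and (3) are exactly as stated in \cite{LX}.}
\end{rmk}

\begin{rmk}
{\em The proof of (3) applies to every Hamiltonian $f\circ L_0$ with
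$f\in I(L\fg)$. Put $B=R(df(L_0))$. Since $A(df(L_0))=0$, the formula for
$R_0^*$ gives $-R_0^*(df(L_0))=B+K^*AB$, and so
$$\frac{dL_0}{dt}=\Big[B+\sum_j\la e_{-\alpha_j},[L_0,B]\ra\,t_j,\ L_0\Big].$$}
\end{rmk}

\noindent{\bf Example 4.1}\ Consider the rational $r$-matrix
$r=\Omega/z+\sum_{\alpha\in\Delta'}e_\alpha\ot e_{-\alpha}/\alpha(q)$, where
$\Delta'$ is a closed symmetric set of roots. The definition of $R_+$ gives
$$R(M_0)=-b-\half M_0,\qquad
b=\sum_{\alpha\in\Delta'}\frac{s_\alpha}{\alpha(q)^2}\,e_\alpha ,$$
and the Lax equation for $\HH_0$ becomes
$$\frac{dL_0}{dt}=\Big[L_0,\ b+\sum_j[s,b]_{\alpha_j}\,t_j\Big].$$
Its residue is the equation for $s$ in \cite[Proposition 3.1.4]{L}, where time
runs in the opposite direction.

\end{document}
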